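\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\RR}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[Non-compactness on orbifolds]{Non-compactness of the Yamabe equation on orbifolds in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In each dimension $n\ge 3$ we construct a closed orbifold with a fixed smooth metric, not locally conformally flat, whose Yamabe equation has a blowing-up sequence of positive solutions. On manifolds this first happens in dimension $25$. More generally, we show that an orbifold carries such a metric as soon as the positive mass theorem fails at a conformally flat point of a singular stratum of positive dimension.
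\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian orbifold of dimension $n\ge3$. Functions and metrics on $M$ are called smooth when their lifts to the orbifold charts are smooth. We are concerned with the set of all smooth solutions of the Yamabe equation
\begin{equation}\label{Y}
L_gu:=\triangle_gu+c_nS_gu=n(n-2)u^{2^*-1},\qquad u>0.
\end{equation}
Here $\triangle_g=-\mathrm{div}_g\nabla$, $S_g$ is the scalar curvature, $c_n=\frac{n-2}{4(n-1)}$ and $2^*=\frac{2n}{n-2}$. Solutions correspond to conformal metrics $u^{4/(n-2)}g$ of scalar curvature $4n(n-1)$. They can exist only if $g$ is of positive Yamabe type, meaning that $L_g$ is coercive.

\medskip

When $M$ is a manifold, Schoen conjectured that the solutions form a compact set unless $(M,g)$ is conformal to the round sphere, and he proved this in the locally conformally flat case \cite{Sch91}. After the works of Li-Zhu \cite{LiZhu}, Druet \cite{Dru}, Marques \cite{Mar} and Li-Zhang \cite{LiZhang}, Khuri-Marques-Schoen \cite{KMS} deduced compactness for $n\le24$ from the positive mass theorem. Counterexamples of finite regularity are due to Berti-Malchiodi \cite{BeMa}, following Ambrosetti-Malchiodi \cite{AmMa}. Smooth ones are due to Brendle \cite{Bre} for $n\ge52$ and to Brendle-Marques \cite{BreMa} for $25\le n\le51$.

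\medskip

For orbifolds, existence results are in Akutagawa-Botvinnik \cite{AkBo}, Akutagawa \cite{Aku} and, with singular strata of any dimension, Akutagawa-Carron-Mazzeo \cite{ACM}. Viaclovsky \cite{Via} showed that \eqref{Y} may have no solution. The compactness problem was taken up by Ju-Viaclovsky \cite{JuVia}, who proved a compactness theorem in dimension $4$, for isolated singularities, under assumptions involving the mass at the singular points. This mass can be negative, by LeBrun \cite{LeB}, so the proof for manifolds does not carry over. It has remained undecided whether the conclusion does. To our knowledge, the only smooth orbifold metrics of dimension $n\le24$ known to have a non-compact set of solutions were conformal to quotients of the round sphere.

\medskip

We show that the orbifold version of Schoen's conjecture is false in every dimension. Let $S^2(p,q)$ be the $2$-sphere with two cone points of orders $p$ and $q$, a point of order $1$ being a regular point.

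\begin{theo}\label{Th1}
Let $n\ge3$ and let $p>q\ge1$ be integers. Let $M$ be $S^2(p,q)\times S^{n-2}$, or its connected sum with any closed $n$-orbifold of positive scalar curvature. There is a smooth metric $g$ on $M$, of positive Yamabe type and not locally conformally flat, for which \eqref{Y} has solutions $u_k$ with $\|u_k\|_{L^\infty(M)}\to+\infty$. These solutions form a single bubble centered on the stratum of order $p$, and the metrics $u_k^{4/(n-2)}g$ have bounded volume and are pairwise non-isometric.
\end{theo}

The simplest example is $S^2\times S^1$ with cone angle $\pi$ along one circle. If instead $p=q$, then metrics and solutions on $S^2(p,p)\times S^{n-2}$ lift to the spin manifold $S^2\times S^{n-2}$, where the solutions form a compact set for $n\le24$ by \cite{KMS}. Hence the condition $p\ne q$ is sharp:

\begin{corol}
Let $3\le n\le24$. The set of solutions of \eqref{Y} is compact in $C^2$ for every smooth metric on $S^2(p,q)\times S^{n-2}$ if and only if $p=q$.
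\end{corol}

Theorem \ref{Th1} comes from a general criterion, which requires no symmetry. We call $x_0\in M$ an \emph{edge point} if its isotropy group $\Gamma\subset O(n)$ is non-trivial and fixes a non-zero vector. If $g_0$ is of positive Yamabe type and Euclidean in a chart centered at $x_0$, the suitably normalized Green's function of $L_{g_0}$ with pole $x_0$ is $|x|^{2-n}+m+o(1)$. The constant $m$ is the \emph{mass} at $x_0$.

\begin{theo}\label{Th2}
Let $M$ be a closed connected orbifold of dimension $n\ge3$. Assume that some metric of positive Yamabe type is Euclidean near an edge point $x_0$ and has negative mass at $x_0$. Then the conclusions of Theorem \ref{Th1} hold on $M$, the bubble being centered on the stratum of $x_0$.
\end{theo}

Thus, at edge points, the positive mass inequality is a necessary condition for compactness to hold for all metrics. Our proof needs the bubble to move along a stratum, and it does not decide the case where all singular points are isolated.

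\medskip

Like \cite{BeMa,Bre,BreMa}, we superpose infinitely many perturbations accumulating at a point. The same scheme was used by Afeltra-Pinamonti \cite{AfPi} for the three-dimensional CR Yamabe equation, where the mass can also be negative. In \cite{Bre,BreMa} the energy of a bubble is governed by the perturbation on which it sits. Here it is governed by the mass, which is non-local. A zero of the mass is known to produce blow-up when the equation is allowed to vary along the sequence, see Hebey-Wei \cite{HeWei} and Robert-V\'etois \cite{RoVe}. For one fixed smooth metric there is a further difficulty: the perturbations must decay faster than any power of their scale, so each is dominated by the effect of the earlier ones on the mass. We deal with this by making the mass vanish to higher and higher order along the stratum, as in Borel's lemma. To leading order our perturbations only increase the mass, but we show that they move its Taylor coefficients of positive degree in every direction.

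Section \ref{setting} fixes the notation. The reduction and the expansion of the reduced energy are carried out in Sections \ref{reduction} and \ref{energy}. Section \ref{mass} raises the order of vanishing of the mass, and Theorem \ref{Th2} is proved in Section \ref{conclusion}. Section \ref{examples} constructs the metrics of negative mass needed for Theorem \ref{Th1}.

\section{Setting and notation}\label{setting}

Until the end of Section \ref{conclusion}, $x_0$ and a metric $g_0$ are as in Theorem \ref{Th2}. The Sobolev and Rellich theorems, elliptic regularity, the maximum principle and Harnack's inequality hold on $M$, by lifting to charts. Let $E\subset\RR^n$ be the fixed space of $\Gamma$ and $d=\dim E$, so that $1\le d\le n-1$. We write $B_r$ for the ball of radius $r$ centered at $0=x_0$ in the chart, and also for its image in $M$. Integrals over subsets of $M$ are taken for the quotient measure. We set
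\[
a=\frac{n-2}2,\qquad \kappa=\frac{(n-2)|S^{n-1}|}{|\Gamma|},\qquad
\cB_g(u,v)=\int_M\big(\langle\nabla u,\nabla v\rangle_g+c_nS_guv\big)dv_g .
\]
Norms on $M$ refer to a fixed metric.

Let $g$ be of positive Yamabe type and Euclidean in $B_{2\rho}$, and let $\chi\in C_c^\infty(B_{2\rho})$ be a radial cut-off function equal to $1$ on $B_\rho$. For $\xi\in E\cap B_\rho$, the Green's function with pole $\xi$ is
\[
G_g(\xi,\cdot)=\chi|\cdot-\xi|^{2-n}-L_g^{-1}\big([\triangle,\chi]\,|\cdot-\xi|^{2-n}\big).
\]
It is positive, and $\cB_g(G_g(\xi,\cdot),v)=\kappa v(\xi)$ for smooth $v$. In $B_\rho$ we write
\[
G_g(\xi,x)=|x-\xi|^{2-n}+H_g(\xi,x),\qquad m_g(\xi)=H_g(\xi,\xi).
\]
The formula above shows that $H_g$ is smooth in $(\xi,x)$, and in any parameters on which $g$ depends smoothly. The next identity is a form of the variational characterization of the mass of Hermann-Humbert \cite{HeHu}.

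\begin{lemma}\label{massformula}
Let $\cB'=\cB_g+\cD$ be a coercive form, obtained by changing the metric or adding a smooth potential on a compact set not containing $\xi$. Let $m'$ be its mass at $\xi$. With $G=G_g(\xi,\cdot)$ and $f=\cD(G,\cdot)\in H^{-1}$,
\begin{equation}\label{dm}
\kappa\,\big(m'-m_g(\xi)\big)=-\cD(G,G)+\big\langle f,(\cB')^{-1}f\big\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The new Green's function is $G+w$ with $w$ smooth, and $\cB'(w,v)=-\cD(G,v)$ for smooth $v$. Hence $w=-(\cB')^{-1}f$. By density in $W^{1,1}$ we may also take $v=G$. Then
$\kappa w(\xi)=\cB_g(G,w)=\cB'(w,G)-\cD(G,w)=-\cD(G,G)-\langle f,w\rangle$.
\end{proof}

After scaling, $g_0$ is Euclidean in $B_2$. After a small perturbation in $B_2\setminus\overline{B_1}$, which keeps the mass negative by \eqref{dm}, we may assume that
\begin{equation}\label{g0}
g_0\text{ is Euclidean in }B_1\text{ and not locally conformally flat in }M\setminus\overline{B_1}.
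\end{equation}
A \emph{family} will mean metrics of positive Yamabe type that depend smoothly on finitely many parameters and agree with $g_0$ outside a common compact subset of $B_1\setminus\{0\}$.

Let $\mathcal P_j$ be the space of polynomials on $E$ of degree at most $j$, and $\mathcal H_j$ the subspace of those homogeneous of degree $j$. Let $T_j(g)\in\mathcal P_j$ be the Taylor polynomial of $m_g$ at $0$. We say that $g$ is \emph{$j$-flat} if $T_j(g)=0$ and $g$ belongs to a family on which $T_j$ is a submersion at $g$. Equivalently, there is a family $(g_P)$, indexed by a neighborhood of $0$ in $\mathcal P_j$ and passing through $g$ at $P=0$, such that
\begin{equation}\label{flat}
T_j(g_P)=P .
\end{equation}
A $j$-flat metric is $i$-flat for all $i\le j$.

\section{The finite-dimensional reduction}\label{reduction}

Let $(g_\tau)_{|\tau|\le\tau_0}$ be a family, Euclidean in $B_{4\rho}\subset B_1$, and let $\chi$ be as above. There is $\rho_0>0$, depending only on $\chi$, such that for $\xi\in E$ with $|\xi|\le\rho_0$ the $\Gamma$-equivariant map
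\[
\Psi_\xi(x)=x+\chi(x/2)\,\xi
\]
defines a diffeomorphism of $M$. We keep the bubble at the origin and work with the metric $\bar g=\Psi_\xi^*g_\tau$. It is Euclidean in $B_{2\rho}$ and $m_{\bar g}(0)=m_{g_\tau}(\xi)$. In this way, differentiation in $\xi$ never falls on the bubble. All estimates in this section and the next are for $\delta\to0$, uniformly in $(\tau,\xi)$.

Let $N(u)=n(n-2)(u^+)^{2^*-1}$ and $U=U_\delta(x)=\delta^a(\delta^2+|x|^2)^{-a}$, so that $\triangle U=N(U)$. Following Schoen \cite{Sch84}, we glue $U$ to the Green's function:
\[
W=\delta^aG_{\bar g}(0,\cdot)+\chi\,\big(U-\delta^a|x|^{2-n}\big).
\]
With $H=H_{\bar g}(0,\cdot)$ we have
\begin{equation}\label{W}
\begin{gathered}
W=U+\delta^aH\ \text{ in }B_\rho,\qquad W=O(\delta^a)\ \text{ in }C^2(M\setminus B_\rho),\\
|\partial_\xi W|+|\partial_\xi^2W|=O(\delta^a)\ \text{ in }M.
\end{gathered}
\end{equation}
The function $\Theta=L_{\bar g}W$ does not depend on $(\tau,\xi)$. It equals $N(U)$ in $B_\rho$, is $O(\delta^{a+2})$ in $B_{2\rho}\setminus B_\rho$, and vanishes elsewhere.

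Since $\frac{2n}{n+2}<\frac n2$, H\"older's inequality gives
\begin{equation}\label{small}
\big\||V|^{2^*-2}\big\|_{L^{2n/(n+2)}}=o(1)\quad\text{if }\|V\|_{L^{2^*}}=O(1)\text{ and }V\to0\text{ in measure.}
\end{equation}
In $B_\rho$ we have $\delta^a\le CU$, hence $|N(W)-N(U)|\le C\delta^aU^{2^*-2}$. Outside $B_\rho$ we have $N(W)=O(\delta^{a+2})$. Therefore
\begin{equation}\label{error}
\|L_{\bar g}W-N(W)\|_{H^{-1}}=o(\delta^a).
\end{equation}

In this section $\partial_1,\dots,\partial_d$ are the derivatives along an orthonormal basis of $E$. Let $Z_0=\delta\partial_\delta U$, $Z_i=-\delta\partial_iU$ for $1\le i\le d$, and
\[
Y_i=\chi U^{2^*-2}Z_i,\qquad X_\delta=\Big\{\phi\in H^1(M):\int Y_i\phi\,dx=0,\ 0\le i\le d\Big\}.
\]
The matrix $\big(\int Y_iZ_l\,dx\big)$ converges to a positive diagonal matrix $\mathcal M_0$.

\begin{prop}\label{LS}
For small $\delta$ there are $\phi\in X_\delta$ and $b\in\RR^{d+1}$, of class $C^1$ in $(\delta,\tau,\xi)$, such that $\|\phi\|_{H^1}=o(\delta^a)$ and $u=W+\phi$ solves
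\begin{equation}\label{proj}
L_{\bar g}u-N(u)=\sum_{i=0}^db_iY_i .
\end{equation}
The operator $L_{\bar g}-N'(u):X_\delta\to X_\delta^*$ has a uniformly bounded inverse.
\end{prop}

\begin{proof}
The argument is classical, see Rey \cite{Rey}. We first show that $L_{\bar g}-N'(W):X_\delta\to X_\delta^*$ is uniformly invertible. It is symmetric, so otherwise there are $\delta\to0$, $v\in X_\delta$ of norm $1$, and numbers $\beta_i$ with
\[
L_{\bar g}v-N'(W)v-\textstyle\sum_i\beta_iY_i\to0\quad\text{in }H^{-1}.
\]
Since $(L_{\bar g}-N'(W))(\chi Z_l)\to0$ in $H^{-1}$, testing with $\chi Z_l$ gives $\beta_l\to0$. A subsequence of $\delta^av(\delta\,\cdot)$ then converges weakly, on every ball, to a $\Gamma$-invariant solution $v_\infty\in\dot H^1(\RR^n)$ of $\triangle v_\infty=N'(U_1)v_\infty$. By Bianchi-Egnell \cite{BiEg}, all solutions in $\dot H^1(\RR^n)$ are generated by the dilations and translations of $U_1$. The $\Gamma$-invariant ones are thus spanned by $Z_0,\dots,Z_d$ with $\delta=1$, and the orthogonality conditions give $v_\infty=0$. Hence $\int N'(W)v^2\to0$ and $\cB_{\bar g}(v,v)\to0$, a contradiction.

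The map $N':L^{2^*}\to L^{n/2}$ is uniformly continuous on bounded sets. So \eqref{error} and the contraction principle give $\phi$, its bound, and the uniform invertibility at $u$. The $C^1$ dependence follows from the implicit function theorem, applied to \eqref{proj} together with the conditions $\int Y_i\phi\,dx=0$.
\end{proof}

By elliptic regularity $u\in C^2$. If $b=0$, then $u>0$ by coercivity and the maximum principle, and $u\circ\Psi_\xi^{-1}$ is a smooth solution of \eqref{Y} for $g_\tau$. Let $\mathcal N(u)=\int_0^uN(s)ds$ and
\[
J_g(u)=\frac12\cB_g(u,u)-\int_M\mathcal N(u)\,dv_g,\qquad F_\tau(\delta,\xi)=J_{\bar g}(W+\phi).
\]

\begin{lemma}\label{grad}
We have $\delta\nabla_{(\delta,\xi)}F_\tau=\mathcal M\,b$, where $\mathcal M$ is continuous and $\mathcal M=\mathcal M_0+o(1)$.
\end{lemma}

\begin{proof}
We have $F_\tau=J_{g_\tau}(u\circ\Psi_\xi^{-1})$. Since $u\in C^2$, the map $(\delta,\xi)\mapsto u\circ\Psi_\xi^{-1}\in H^1$ is differentiable. As $\Psi_\xi$ is a translation on the support of $Y_i$, \eqref{proj} gives
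\[
\delta\partial_\delta F_\tau=\sum_ib_i\int Y_i\,\delta\partial_\delta u\,dx,\qquad
\delta\partial_{\xi_l}F_\tau=\sum_ib_i\int Y_i\,\delta(\partial_{\xi_l}u-\partial_lu)\,dx .
\]
The contribution of $W$ to these integrals is $\int Y_iZ_l\,dx+o(1)$, with $l=0$ for the first one. For $\phi$, the constraints and an integration by parts give
\[
\int Y_i\,\partial_\delta\phi=-\int\phi\,\partial_\delta Y_i,\qquad
\int Y_i\,\partial_{\xi_l}\phi=0,\qquad
\int Y_i\,\partial_l\phi=-\int\phi\,\partial_lY_i .
\]
Since $\delta\partial_\delta Y_i$ and $\delta\partial_lY_i$ are bounded in $L^{2n/(n+2)}$, the contribution of $\phi$ is $o(1)$.
\end{proof}

\section{$C^2$-estimates for the reduced energy}\label{energy}

\begin{prop}\label{expansion}
There is a constant $F_\infty$, depending only on $n$ and $|\Gamma|$, such that
\[
\delta^{2-n}\big(F_\tau(\delta,\xi)-F_\infty\big)\longrightarrow-\frac\kappa2\,m_{g_\tau}(\xi)\qquad\text{as }\delta\to0,
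\]
in $C^2$ with respect to $\xi$ and uniformly in $\tau$.
\end{prop}

\begin{proof}
For fixed $(\delta,\tau)$ and $v\in X_\delta$, consider the $C^2$ functional
\[
I(\xi,v)=J_{\bar g}(W+v)=\frac12\int\Theta W\,dx+\int\Theta v\,dx+\frac12\cB_{\bar g}(v,v)-\int_M\mathcal N(W+v)\,dv_{\bar g}.
\]
Neither $X_\delta$ nor $\Theta$ depends on $\xi$.

\begin{claim}\label{cl1}
$I(\xi,0)=F_\infty-\frac\kappa2\delta^{n-2}m_{g_\tau}(\xi)+o(\delta^{n-2})$ in $C^2$ with respect to $\xi$.
\end{claim}

By \eqref{W}, the region $M\setminus B_\rho$ contributes $O(\delta^n)$, while in $B_\rho$
\[
\mathcal N(W)=\mathcal N(U)+\delta^aN(U)H+O(\delta^{2a}U^{2^*-2}).
\]
Both remainders obey the same bounds after one or two derivatives in $\xi$. With \eqref{small} we get
\[
I(\xi,0)=\int_{B_\rho}\Big(\frac12N(U)U-\mathcal N(U)\Big)dx-\frac{\delta^a}2\int_{B_\rho}N(U)H\,dx+o(\delta^{2a}).
\]
The first integral is $F_\infty+O(\delta^n)$ and does not depend on $\xi$. The measures $\delta^{-a}N(U)dx$ converge to $\kappa$ times the Dirac mass at $0$. As $H(0)=m_{g_\tau}(\xi)$, Claim \ref{cl1} follows.

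\begin{claim}\label{cl2}
$F_\tau(\delta,\xi)-I(\xi,0)=o(\delta^{n-2})$ in $C^2$ with respect to $\xi$.
\end{claim}

The $C^0$ estimate follows from \eqref{error} and $\|\phi\|_{H^1}=o(\delta^a)$. Let $V=|W|+|\phi|$, and recall that $dv_{\bar g}$ depends on $\xi$ only outside $B_\rho$. By \eqref{W}, the first two partial derivatives in $\xi$ of $I(\xi,v)-I(\xi,0)$, evaluated at $v=\phi$, are bounded by a multiple of
\[
\|\phi\|_{H^1}^2+\delta^a\int_MV^{2^*-2}\big(|\phi|+\delta^a\big)+\int_{M\setminus B_\rho}V^{2^*}.
\]
This is $o(\delta^{2a})$ by \eqref{small}. In the same way,
\[
\|\partial_\xi\partial_vI(\xi,\phi)\|\le C\Big(\|\phi\|_{H^1}+\delta^a\|V^{2^*-2}\|_{L^{\frac{2n}{n+2}}}+\|V\|_{L^{2^*}(M\setminus B_\rho)}^{2^*-1}\Big)=o(\delta^a).
\]
Differentiating $\partial_vI(\xi,\phi)=0$ and using Proposition \ref{LS} gives $\|\partial_\xi\phi\|_{H^1}=o(\delta^a)$. Claim \ref{cl2} now follows from
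\[
\partial_\xi F_\tau=\partial_\xi I(\xi,\phi),\qquad
\partial_\xi^2F_\tau=\partial_\xi^2I(\xi,\phi)+\partial_\xi\partial_vI(\xi,\phi)[\partial_\xi\phi].
\]
The two claims prove the proposition.
\end{proof}

\section{Vanishing of the mass to high order}\label{mass}

We use small, rapidly oscillating perturbations of the metric, which act on $L_g$ like a negative potential. That scalar curvature can be lowered by $C^0$-small local perturbations is known from Lohkamp \cite{Loh}. We need an explicit version.

Let $\Omega\subset\RR^n$ be a finite union of disjoint closed balls such that $\gamma\Omega\cap\Omega=\emptyset$ for all $\gamma\in\Gamma\setminus\{1\}$. Then $\Omega$ embeds in $\RR^n/\Gamma$ and does not meet $E$. Here $y_1,\dots,y_n$ are the standard coordinates. For a smooth function $\vp$ supported in the interior of $\Omega$, let
\[
e_\vp=e^{2\vp}dy_2^2+e^{-2\vp}dy_3^2+\sum_{i\ne2,3}dy_i^2 .
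\]
Its volume form is $dy$. The projection forgetting $(y_2,y_3)$ is a Riemannian submersion with flat base, minimal fibers and integrable horizontal distribution. The scalar curvature is therefore that of the fibers minus the squared norm of their second fundamental form:
\[
S_{e_\vp}=-\partial_2^2e^{-2\vp}-\partial_3^2e^{2\vp}-2\sum_{i\ne2,3}(\partial_i\vp)^2 .
\]
Replacing the Euclidean metric by $e_\vp$ adds to $\cB$ the form
\[
\cD_\vp(u,v)=\int_\Omega\Big((e^{-2\vp}-1)\partial_2u\,\partial_2v+(e^{2\vp}-1)\partial_3u\,\partial_3v+c_nS_{e_\vp}uv\Big)dy .
\]

\begin{lemma}\label{osc}
Let $\psi=\sum_it_i\psi_i$, where the $\psi_i$ are fixed smooth functions supported in the interior of $\Omega$ and $t$ is bounded. Let $0<A,\ve\le1$, let $\vp=A\ve\psi\sin(y_1/\ve)$, and write
\[
\cD_\vp(u,v)=-c_nA^2\int_\Omega\psi^2uv\,dy+\mathcal R(u,v).
\]
Then, for every integer $l\ge1$,
\begin{align}
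|\mathcal R(u,v)|+|\partial_t\mathcal R(u,v)|&\le CA\ve\,\|u\|_{H^1(\Omega)}\|v\|_{H^1(\Omega)},\label{osc1}\\
|\mathcal R(u,v)|+|\partial_t\mathcal R(u,v)|&\le C_l(A^2\ve+A\ve^l)\,\|u\|_{C^{l+1}(\Omega)}\|v\|_{C^{l+1}(\Omega)}.\label{osc2}
\end{align}
\end{lemma}

\begin{proof}
The function $\vp$ and its derivatives in $y_2,\dots,y_n$ are $O(A\ve)$, and
\[
2(\partial_1\vp)^2=A^2\psi^2\big(1+\cos(2y_1/\ve)\big)+O(A^2\ve).
\]
After one integration by parts in $y_1$, the cosine contributes $O(A^2\ve)\|u\|_{H^1}\|v\|_{H^1}$. This gives \eqref{osc1}. For \eqref{osc2}, write $e^{\pm2\vp}-1=\pm2\vp+O(A^2\ve^2)$, an expansion which can be differentiated in $y_2$ and $y_3$. The terms linear in $\vp$ contain the factor $A\ve\sin(y_1/\ve)$, and we integrate them by parts $l$ times in $y_1$. Since $\vp$ is linear in $t$, the same argument applies to $\partial_t\mathcal R$.
\end{proof}

The next lemma is the only place where the sign of $m_{g_0}(0)$ is used. It relies on the divergence of the mass when coercivity is lost, observed by Beig and \'O Murchadha \cite{BeOM}.

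\begin{lemma}\label{zero}
There exists a $0$-flat metric.
\end{lemma}

\begin{proof}
Take $\Omega\subset B_1$ and $\psi\not\equiv0$ as above. The form $\cB_s(u,v)=\cB_{g_0}(u,v)-c_ns^2\int\psi^2uv$ is coercive on a maximal interval $0\le s<s_1<\infty$, and $\cB_{s_1}$ has a positive null vector $v_1$. Let $G=G_{g_0}(0,\cdot)$. By \eqref{dm}, the mass $m(s)$ of $\cB_s$ at $0$ satisfies
\[
\kappa\,m(s)=\kappa\,m_{g_0}(0)+c_ns^2\int\psi^2G^2+c_n^2s^4\big\langle\psi^2G,\cB_s^{-1}(\psi^2G)\big\rangle .
\]
The last bracket is non-decreasing in $s$. It is at least $(\int\psi^2Gv_1)^2/\cB_s(v_1,v_1)$, which tends to $+\infty$ as $s\to s_1$. Hence there is $s_0\in(0,s_1)$ with $m(s_0)=0$ and $m'(s_0)>0$.

Replace $g_0$ on $\Omega$ by $e_\vp$, with $\vp=\ve s\psi\sin(y_1/\ve)$. By \eqref{osc1}, for $s$ near $s_0$ and $\ve$ small, these metrics are of positive Yamabe type. By \eqref{osc1} and \eqref{dm}, their mass at $0$ converges to $m(s)$ in $C^1$ as $\ve\to0$. For small $\ve$ it therefore has a simple zero.
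\end{proof}

\begin{lemma}\label{span}
Let $j\ge1$. One can choose $\Omega$, and finitely many $\psi_i$ with disjoint supports, with the following property. If $Q_i\in\mathcal H_j$ is the term of degree $j$ in the Taylor series at $0$ of
\[
\Phi_i(\eta)=\frac{c_n}\kappa\int_\Omega\psi_i(y)^2|y-\eta|^{4-2n}dy,\qquad\eta\in E,
\]
then every element of $\mathcal H_j$ can be written $\sum_it_i^2Q_i$ with all $t_i>0$.
\end{lemma}

\begin{proof}
The points $y\in\RR^n$ with trivial stabilizer are dense. For such $y$, let $Q^y$ be the term of degree $j$ of $\eta\mapsto|y-\eta|^{4-2n}$. We claim that the convex cone generated by the $Q^y$ is $\mathcal H_j$.

If not, some non-zero linear form is non-negative on all the $Q^y$. This gives $P\in\mathcal H_j\setminus\{0\}$ such that
\[
P(\partial)|y|^{4-2n}\ge0\quad\text{for all }y\ne0,
\]
where the derivatives are along $E$. Write $y=y'+y''\in E\oplus E^\perp$ and fix $y''\ne0$. The left side is integrable in $y'$, because $2n-4+j>d$. Its integral is zero, because the boundary terms on $|y'|=R$ are $O(R^{d+4-2n-j})$. So $P(\partial)|y|^{4-2n}\equiv0$. On the other hand, direct differentiation gives
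\[
|y|^{2n-4+2j}P(\partial)|y|^{4-2n}=C\,P(y')+|y|^2\tilde P(y),
\]
with $C\ne0$ and $\tilde P$ a polynomial. Thus $|y|^2$ divides $P(y')$. This is impossible since $E^\perp\neq\{0\}$, and the claim is proved.

Finitely many $Q^{y_i}$ already generate $\mathcal H_j$ as a cone. Since $Q^{\gamma y}=Q^y$, we may take the $y_i$ in distinct orbits. Generating $\mathcal H_j$ as a cone is an open condition, so it holds for the $Q_i$ if $\int\psi_i^2=1$ and $\psi_i$ is supported in a small ball around $y_i$. Finally, $-\sum Q_i$ lies in the cone, so $0$ is a combination of the $Q_i$ with positive coefficients. Adding it to any representation makes all coefficients positive.
\end{proof}

\begin{prop}\label{raise}
Let $j\ge1$ and $0\le4l\le j$. Every $(j-1)$-flat metric is a limit in $C^l$ of $j$-flat metrics.
\end{prop}

\begin{proof}
Let $(g_P)$ be the family of \eqref{flat}, with $P$ in a small closed ball of $\mathcal P_{j-1}$. Write $T_j(g_P)=P+Q(P)$ with $Q(P)\in\mathcal H_j$. Take $\Omega$ and $\psi_i$ from Lemma \ref{span}, and choose $t^0$ with positive entries such that $Q(0)+\sum_i(t_i^0)^2Q_i=0$. For $t$ near $t^0$ and $\lambda$ small, set
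\[
\psi=\sum_it_i\psi_i,\qquad A=\lambda^{\frac{n-2+j}2}\le\lambda,\qquad\vp(y)=A\lambda\,\psi(y)\sin(y_1/\lambda).
\]
The metrics $g_P$ are Euclidean on $\lambda\Omega$. Let $g_{\lambda,P,t}$ be equal to $e_{\vp(\cdot/\lambda)}$ there and to $g_P$ elsewhere. The difference $\cD=\cB_{g_{\lambda,P,t}}-\cB_{g_P}$ is given by
\[
\cD(u,v)=\lambda^{n-2}\cD_\vp\big(u(\lambda\,\cdot),v(\lambda\,\cdot)\big).
\]
The H\"older and Sobolev inequalities give
\begin{equation}\label{scale}
\|v(\lambda\,\cdot)\|_{H^1(\Omega)}\le C\lambda^{-a}\|v\|_{H^1(M)}.
\end{equation}
By \eqref{osc1}, $\cD$ and $\partial_t\cD$ thus have norm $O(A\lambda)$ on $H^1(M)$. So $\cB_{g_{\lambda,P,t}}$ is uniformly coercive, and its inverse has bounded first derivatives in $(P,t)$.

We apply \eqref{dm} at $\xi=\lambda\eta$, with $\eta\in E$ near $0$. For $y\in\Omega$,
\[
G(\lambda y):=G_{g_P}(\lambda\eta,\lambda y)=\lambda^{2-n}\Big(|y-\eta|^{2-n}+\lambda^{n-2}H_{g_P}(\lambda\eta,\lambda y)\Big).
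\]
We use \eqref{osc2} with an exponent so large that its right side is $O(A^2\lambda)$. Since $\lambda^{2-n}A^2=\lambda^j$, we obtain
\[
-\cD(G,G)=\lambda^j\Big(\kappa\sum_it_i^2\Phi_i(\eta)+O(\lambda)\Big).
\]
By \eqref{osc1} and \eqref{scale},
\[
\|\cD(G,\cdot)\|_{H^{-1}}\le CA\lambda^{1-a}=C\lambda^{\frac j2+1}.
\]
Both estimates remain true after any fixed number of derivatives in $\eta$ and one derivative in $(P,t)$. Indeed, $\eta$ and $P$ enter only through the function $\lambda^{n-2}G(\lambda y)$, which equals $|y-\eta|^{2-n}+O(\lambda)$ with all its derivatives, and $\partial_t$ is covered by Lemma \ref{osc}. In the same sense, \eqref{dm} gives
\[
m_{g_{\lambda,P,t}}(\lambda\eta)=m_{g_P}(\lambda\eta)+\lambda^j\Big(\sum_it_i^2\Phi_i(\eta)+O(\lambda)\Big).
\]
In the variable $\xi$, the Taylor coefficients of degree $i<j$ therefore change by $O(\lambda^{j-i})$, and
\[
T_j(g_{\lambda,P,t})=P+Q(P)+\sum_it_i^2Q_i+O(\lambda)\qquad\text{in }C^1\text{ with respect to }(P,t).
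\]
The limit map vanishes at $(0,t^0)$. It is a submersion there, because the $Q_i$ span $\mathcal H_j$ and $t_i^0>0$. By the inverse function theorem, for small $\lambda$ the map $(P,t)\mapsto T_j(g_{\lambda,P,t})$ has a regular zero $(P_\lambda,t_\lambda)$, which tends to $(0,t^0)$. The corresponding metric is $j$-flat. It converges in $C^l$ to the given one, since $P_\lambda\to0$ and
\[
\|\vp(\cdot/\lambda)\|_{C^l}\le CA\lambda^{1-2l}=C\lambda^{\frac{n+j}2-2l}\to0.\qedhere
\]
\end{proof}

\section{Conclusion of the proof of Theorem \ref{Th2}}\label{conclusion}

Fix a radial function $\chi_0\in C_c^\infty(B_1)$ equal to $1$ on $B_{3/4}$. We call a solution $u$ of \eqref{Y} a \emph{$\vartheta$-bubble} if
\[
\|u-\chi_0U_\delta(\cdot-\xi)\|_{H^1}<\vartheta\quad\text{for some }0<\delta<\vartheta\text{ and }\xi\in E\cap B_{1/2}.
\]
The next proposition gives up three orders of flatness in exchange for a concentrated solution. The critical points it uses need not be extrema. As in Premoselli-Wei \cite{PrWei}, their persistence is obtained from the degree of the reduced gradient.

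\begin{prop}\label{create}
Let $i\ge1$ and $\vartheta>0$. Every $C^\infty$-neighborhood of a $(2i+2)$-flat metric contains a $(2i-1)$-flat metric $g'$ with one of the following properties:
\begin{itemize}
\item[(a)] every smooth metric close enough to $g'$ in $C^2$ has a $\vartheta$-bubble;
\item[(b)] $g'$ has a $\vartheta'$-bubble for every $\vartheta'>0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $(g_P)$ be the family of \eqref{flat} with $j=2i+2$, and let $e\in E$ be a unit vector. For $|\tau|\le1$ and small $r>0$, let $g_\tau=g_P$ with
\[
P(\xi)=r^{1/2}|\xi|^{2i}\big(\tau r^2-|\xi-re|^2\big).
\]
As $r\to0$ we have $P\to0$, so $g_\tau$ lies in the given neighborhood. Since $P$ has no term of degree less than $2i$, the metric $g_\tau$ is $(2i-1)$-flat. By Taylor's formula,
\[
r^{-2i-\frac52}\,m_{g_\tau}(r\eta)\longrightarrow|\eta|^{2i}\big(\tau-|\eta-e|^2\big)\quad\text{in }C^2_{loc}(E),
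\]
uniformly in $\tau$. For $\tau=0$ the limit has a non-degenerate maximum at $e$. Choose a small closed ball $D_0\subset E\setminus\{0\}$ centered at $e$, then $\tau_0>0$ small, and then $r$ small. With $D=rD_0$ and $\nu$ the outer normal, we get for $|\tau|\le\tau_0$
\begin{equation}\label{concave}
\begin{gathered}
\nabla^2m_{g_\tau}<0\ \text{ in }D,\qquad\partial_\nu m_{g_\tau}<0\ \text{ on }\partial D,\\
\max_Dm_{g_{-\tau_0}}<0<\max_Dm_{g_{\tau_0}}.
\end{gathered}
\end{equation}
The radii $\rho$ and $\rho_0$ of Section \ref{reduction} can be chosen independently of $r$, so we may assume $D\subset B_{\rho_0}\cap B_{1/2}$. From now on $r$ is fixed. By \eqref{W} and Proposition \ref{LS},
\begin{equation}\label{close}
\|(W+\phi)\circ\Psi_\xi^{-1}-\chi_0U_\delta(\cdot-\xi)\|_{H^1}\to0\quad\text{as }\delta\to0.
\end{equation}

Fix $\delta_0<\vartheta$ small, so that in particular the norm in \eqref{close} is less than $\vartheta/2$ for $\delta<\delta_0$. By \eqref{concave} and Proposition \ref{expansion}, for $\delta<\delta_0$ the function $F_\tau(\delta,\cdot)$ is strictly convex on $D$ and has an interior minimum point $\xi_\tau(\delta)$. This point is unique, hence continuous in $(\tau,\delta)$. It follows that
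\[
\cF_\tau(\delta)=\min_DF_\tau(\delta,\cdot)-F_\infty
\]
is differentiable, and that $\cF_\tau'(\delta)=\partial_\delta F_\tau(\delta,\xi_\tau(\delta))$ is continuous in $(\tau,\delta)$. Moreover,
\begin{equation}\label{signs}
\lim_{\delta\to0}\cF_\tau(\delta)=0,\qquad\cF_{-\tau_0}(\delta)>0>\cF_{\tau_0}(\delta)\quad\text{for small }\delta.
\end{equation}

\medskip

Assume first that no $\cF_\tau'$ takes both signs on $(0,\delta_0)$. Then the closed sets $\{\tau:\cF_\tau'\ge0\}$ and $\{\tau:\cF_\tau'\le0\}$ cover $[-\tau_0,\tau_0]$. Both are non-empty by \eqref{signs}, so they have a common point $\tau$. For this $\tau$, the point $(\delta,\xi_\tau(\delta))$ is critical for $F_\tau$ for every $\delta<\delta_0$. By Lemma \ref{grad} and \eqref{close}, (b) holds with $g'=g_\tau$.

\medskip

Assume now that $\cF_\tau'(\delta_1)\cF_\tau'(\delta_2)<0$ for some $\tau$ and some $\delta_1<\delta_2<\delta_0$. On $\mathcal C=[\delta_1,\delta_2]\times D$, consider the vector fields
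\[
(1-s)\nabla F_\tau(\delta,\xi)+s\big(\cF_\tau'(\delta),\,\xi-\xi_\tau(\delta)\big),\qquad0\le s\le1.
\]
If $\xi\ne\xi_\tau(\delta)$, the second component has positive scalar product with $\xi-\xi_\tau(\delta)$, by convexity. If $\xi=\xi_\tau(\delta)$, the first component is $\cF_\tau'(\delta)$. So these fields do not vanish on $\partial\mathcal C$. For $s=1$ the degree is $\pm1$, as one sees by moving $\xi_\tau(\delta)$ to the center of $D$. By Lemma \ref{grad}, the map $b:\mathcal C\to\RR^{d+1}$ also has degree $\pm1$.

Let $\hat g$ be a smooth metric close to $g'=g_\tau$ in $C^2$. In \eqref{proj}, replace $\bar g$ by $\Psi_\xi^*\hat g$ and keep the same $W$ and $Y_i$. Since $\mathcal C$ is compact, Proposition \ref{LS} and the implicit function theorem give a solution $(\hat\phi,\hat b)$ that is continuous on $\mathcal C$ and uniformly close to $(\phi,b)$. Then $\hat b$ vanishes at some point of $\mathcal C$, and at that point $(W+\hat\phi)\circ\Psi_\xi^{-1}$ is a $\vartheta$-bubble for $\hat g$. This is (a).
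\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
We first find a smooth metric $g$ of positive Yamabe type, equal to $g_0$ outside $B_1$, that has a $\frac1k$-bubble for every $k\ge2$.

Lemma \ref{zero} and Proposition \ref{raise} give an $8$-flat metric $g_1$. Let $0<\ve_1\le1$ be such that all smooth symmetric tensors within $C^2$-distance $\ve_1$ of $g_1$ are metrics of positive Yamabe type. Let $k\ge2$, and suppose that a $4k$-flat metric $g_{k-1}$ and numbers $\ve_1,\dots,\ve_{k-1}>0$ have been chosen. Eight applications of Proposition \ref{raise} give $(4k+8)$-flat metrics arbitrarily close to $g_{k-1}$ in $C^k$. Proposition \ref{create}, with $i=2k+3$ and $\vartheta=\frac1k$, then gives a $4(k+1)$-flat metric $g_k$ with
\[
\|g_k-g_{k-1}\|_{C^k}\le2^{-k}\min(\ve_1,\dots,\ve_{k-1}).
\]
If (b) holds, we stop and take $g=g_k$. Otherwise we choose $\ve_k>0$ such that all smooth metrics within $C^2$-distance $\ve_k$ of $g_k$ have a $\frac1k$-bubble. If the process never stops, then $g_k$ converges in $C^\infty$ to some $g$, and $\|g-g_k\|_{C^2}\le\ve_k$ for all $k$. In both cases $g$ is as required.

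Let $u_k$ be a $\frac1k$-bubble for $g$. Then $u_k\to0$ in $L^2$, while $\int u_k^{2^*}dv_g$ stays between two positive constants. Hence the volumes are bounded and $\|u_k\|_{L^\infty}\to+\infty$. By \eqref{g0}, there is a ball on which the Weyl tensor of $g$ (the Cotton tensor if $n=3$) is bounded away from zero. The infimum of $u_k$ on this ball tends to $0$. By conformal invariance, the maximum norm of this tensor in the metric $u_k^{4/(n-2)}g$ tends to $+\infty$. Along a subsequence these metrics are therefore pairwise non-isometric.
\end{proof}

\section{Proof of Theorem \ref{Th1}}\label{examples}

We construct a metric satisfying the assumption of Theorem \ref{Th2}. It is modeled on $S^n/\mathbb Z_p$, whose mass is zero along the singular set. On one half of this set we widen the cone angle from $2\pi/p$ to $2\pi/q$. This creates positive curvature, which lowers the Green's function. Let $\beta=p/q>1$ and $s=1/(4\beta)$. We use two small parameters, first $\eta$ and then $\ve$.

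\medskip

\noindent\emph{The metric on $S^2(p,q)$.} Let $\theta_0=\pi-\eta$. Fix a smooth non-decreasing function $k$ that vanishes exactly on $(-\infty,0]$ and equals $1$ on $[s,\infty)$. For $\Lambda\ge0$ define $K$ and $f$ by
\[
K(\theta)=1+\frac\Lambda{\eta^2}\,k\Big(\frac{\theta-\theta_0}\eta\Big),\qquad f''+Kf=0,\quad f(0)=0,\quad f'(0)=1.
\]
Let $\theta_1\in(\theta_0,\pi]$ be the first positive zero of $f$. Then $f$ is concave on $[0,\theta_1]$, and $f=\sin\theta$ on $[0,\theta_0]$. The slope $|f'(\theta_1)|$ is continuous in $\Lambda$ and equals $1$ for $\Lambda=0$. It is at least $\sin\eta/(\theta_1-\theta_0)$, which tends to $+\infty$ with $\Lambda$ by Sturm comparison. We choose $\Lambda$ such that $f'(\theta_1)=-\beta$.

On $[\theta_0,\theta_1]$ we have $f\le\eta$ and $|f'|\le\beta$, and also $(f'^2+Kf^2)'=K'f^2$. For small $\eta$ this gives
\begin{equation}\label{fbounds}
\theta_1>\theta_0+2s\eta,\qquad f\ge\eta/3\ \text{ on }[\theta_0,\theta_0+2s\eta],\qquad\Lambda\ge\beta^2-1.
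\end{equation}
The metric
\[
h=d\theta^2+p^{-2}f(\theta)^2d\alpha^2,\qquad0\le\theta\le\theta_1,\quad\alpha\in\RR/2\pi\mathbb Z,
\]
has curvature $K\ge1$, constant near both ends, and cone angles $2\pi/p$ and $2\pi/q$. It is thus a smooth metric on $S^2(p,q)$. Since $K$ is non-decreasing, for $\theta_0\le\theta\le\theta_0+s\eta$ we have
\begin{equation}\label{wronsk}
0\le\cot\theta-\frac{f'}f=\frac1{f\sin\theta}\int_{\theta_0}^\theta(K(t)-1)f(t)\sin t\,dt\le C\eta\,(K(\theta)-1).
\end{equation}

\medskip

\noindent\emph{The metric on $M$.} We take
\[
g=dr^2+w(r)^2g_{S^{n-3}}+\sigma(r)^2h,\qquad0\le r\le2R,
\]
with $w$ and $\sigma$ symmetric about $r=R$. The first two terms describe a metric on $S^{n-2}$, which for $n=3$ is a circle made of two copies of $[0,2R]$. Let $r_\ve=\arccos\ve$. On $[0,r_\ve]$ we set $w=\sin r$ and $\sigma=\cos r$.

Let $\mu$ be a smooth, positive, non-decreasing function with $\mu(\sigma)=\sigma^3$ for $\sigma\ge\ve$, and equal to a constant $\mu_0$ for $\sigma\le\ve/2$. We continue $\sigma$ as the decreasing solution of $\sigma'^2=1-\mu(\sigma)/\sigma$. It reaches $\mu_0$ at a finite time $R$, and there it extends smoothly by reflection, as in the Schwarzschild metric. It satisfies $1-\sigma'^2-2\sigma\sigma''=\mu'(\sigma)\ge0$. We continue $w$ as a smooth, concave, non-decreasing function on $[0,R]$, constant near $R$. The metric on $S^{n-2}$ then has scalar curvature $S_0\ge0$, and
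\[
S_g=S_0+2\,\frac{K-\sigma'^2-2\sigma\sigma''}{\sigma^2}-4(n-3)\frac{\sigma'w'}{\sigma w}\ge0 .
\]
In $\mathcal U=\{r<r_\ve\}$ and in its mirror image, $S_g=n(n-1)+2(K-1)\sigma^{-2}>0$.

In the case of a connected sum, we apply the local construction of Gromov-Lawson \cite{GrLa} at a regular point of the mirror image. This preserves $S_g\ge0$ and leaves $\mathcal U$ unchanged. In all cases $g$ is of positive Yamabe type. Below we use only that $S_g\ge0$ and the form of $g$ in $\mathcal U$.

\medskip

\noindent\emph{The mass.} Let $x_0$ be the point $r=\theta=0$. It is an edge point, with $\Gamma=\mathbb Z_p$ and $d=n-2$. The region $\mathcal U\cap\{\theta<\theta_0\}$ is an open subset of the round quotient $S^n/\mathbb Z_p$, in which $\sigma\cos\theta$ is the cosine of the spherical distance to $x_0$.

Cutting off $1+\cos\theta$, we obtain a smooth function $\ell(\theta)$ equal to $\cos\theta$ for $\theta\le\theta_0+s\eta$ and to $-1$ for $\theta\ge\theta_0+2s\eta$, such that on $[\theta_0,\theta_1]$
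\begin{equation}\label{ell}
-1\le\ell\le0,\qquad|\ell'|\le C\eta,\qquad|\ell''|\le C.
\end{equation}
The function $v=(2-2\sigma\ell)^{-a}$ is smooth on $\mathcal U\setminus\{x_0\}$. Where $\ell=\cos\theta$, it is given by the same formula as the Green's function of the sphere.

\begin{claim}\label{cl3}
If $\eta$ is small, independently of $\ve$, then $L_gv\ge c_n(K-1)\sigma^{-2}v$ in $\mathcal U\setminus\{x_0\}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl3}]
On functions of $(r,\theta)$ in $\mathcal U$,
\begin{align*}
L_g={}&-\partial_r^2-\big((n-3)\cot r-2\tan r\big)\partial_r+\frac{n(n-2)}4\\
&+\frac1{\sigma^2}\Big(-\partial_\theta^2-\frac{f'}f\partial_\theta+2c_n(K-1)\Big).
\end{align*}
For $\theta\le\theta_0$ both sides of the inequality vanish. For $\theta\ge\theta_0$, \eqref{ell} gives
\[
v\ge4^{-a},\qquad|\partial_rv|\le C\sin r,\qquad|\partial_\theta v|\le C\eta,\qquad v+|\partial_r^2v|+|\partial_\theta^2v|\le C.
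\]
If $\theta_0\le\theta\le\theta_0+s\eta$, comparison with the round operator and \eqref{wronsk} give
\[
\sigma^2L_gv=\Big(\cot\theta-\frac{f'}f\Big)\partial_\theta v+2c_n(K-1)v\ge(2c_n-C\eta^2)(K-1)v.
\]
If $\theta\ge\theta_0+s\eta$, then $|f'/f|\le C/\eta$ wherever $\partial_\theta v\ne0$, by \eqref{fbounds}. Hence $\sigma^2L_gv\ge2c_n(K-1)v-C$. In this region $K-1\ge(\beta^2-1)\eta^{-2}$, and the claim follows.
\end{proof}

We now fix $\eta$. In stereographic coordinates near $x_0$ we have $g=\omega^{4/(n-2)}dx^2$ and $\omega v=|x|^{2-n}$, where $\omega=(1+|x|^2/4)^{-a}$. Extend $\omega$ to a smooth positive function on $M$. The metric $g_0=\omega^{-4/(n-2)}g$ is of positive Yamabe type and Euclidean near $x_0$. Let $m$ be its mass at $x_0$. The Green's function of $L_g$ is $G=\omega^{-1}G_{g_0}(x_0,\cdot)$, and $G-v$ is smooth near $x_0$, with value $m$ at $x_0$.

\begin{claim}\label{cl4}
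If $\ve$ is small, then $m<0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl4}]
On $\mathcal U$, let $\zeta\ge0$ be a fixed smooth function of $\sigma/\ve$ that vanishes for $\sigma\le2\ve$ and equals $1$ for $\sigma\ge3\ve$. Extend $\zeta v$ by zero. Green's formula for the smooth function $G-\zeta v$ gives
\begin{equation}\label{green}
\kappa\,m=-\int_{\mathcal U}G\,\zeta L_gv\,dv_g-\int_{\mathcal U}G\,[L_g,\zeta]v\,dv_g .
\end{equation}
The metric on $\mathcal U\cap\{\sigma>1/2\}$ does not depend on $\ve$, and $G$ dominates the Dirichlet Green's function of this region. By Claim \ref{cl3}, the first integral is therefore at least some $c>0$ independent of $\ve$.

The function $[L_g,\zeta]v$ is $O(\ve^{-2})$. It is supported in $\mathcal U\cap\{2\ve\le\sigma\le3\ve\}$, which has volume $O(\ve^3)$. To bound $G$ there, fix a small sphere $\{|x|=r_0\}$. The mean of $\omega G$ on it is $r_0^{2-n}+m$, so Harnack's inequality gives $G\le C(1+m^+)$ on this sphere. Since $S_g\ge0$, the maximum principle extends this bound to the whole exterior of the sphere, with $C$ independent of $\ve$. Thus \eqref{green} yields
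\[
\kappa\,m\le-c+C\ve\,(1+m^+),
\]
and so $m<0$ for small $\ve$.
\end{proof}

By Claim \ref{cl4}, the metric $g_0$ satisfies the assumption of Theorem \ref{Th2} at $x_0$. Theorem \ref{Th1} follows. \qed

\begin{thebibliography}{99}

\bibitem{AfPi} C. Afeltra and A. Pinamonti, \emph{A CR structure with blowing up solutions to the CR Yamabe problem}, arXiv:2501.08782.

\bibitem{Aku} K. Akutagawa, \emph{Computations of the orbifold Yamabe invariant}, Math. Z. \textbf{271} (2012).

\bibitem{AkBo} K. Akutagawa and B. Botvinnik, \emph{The Yamabe invariants of orbifolds and cylindrical manifolds, and $L^2$-harmonic spinors}, J. Reine Angew. Math. \textbf{574} (2004).

\bibitem{ACM} K. Akutagawa, G. Carron and R. Mazzeo, \emph{The Yamabe problem on stratified spaces}, Geom. Funct. Anal. \textbf{24} (2014).

\bibitem{AmMa} A. Ambrosetti and A. Malchiodi, \emph{A multiplicity result for the Yamabe problem on $S^n$}, J. Funct. Anal. \textbf{168} (1999).

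\bibitem{BeOM} R. Beig and N. \'O Murchadha, \emph{Trapped surfaces due to concentration of gravitational radiation}, Phys. Rev. Lett. \textbf{66} (1991).

\bibitem{BeMa} M. Berti and A. Malchiodi, \emph{Non-compactness and multiplicity results for the Yamabe problem on $S^n$}, J. Funct. Anal. \textbf{180} (2001).

\bibitem{BiEg} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. \textbf{100} (1991).

\bibitem{Bre} S. Brendle, \emph{Blow-up phenomena for the Yamabe equation}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem{BreMa} S. Brendle and F. C. Marques, \emph{Blow-up phenomena for the Yamabe equation II}, J. Differential Geom. \textbf{81} (2009).

\bibitem{Dru} O. Druet, \emph{Compactness for Yamabe metrics in low dimensions}, Int. Math. Res. Not. (2004).

\bibitem{GrLa} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980).

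\bibitem{HeWei} E. Hebey and J. Wei, \emph{Resonant states for the static Klein-Gordon-Maxwell-Proca system}, Math. Res. Lett. \textbf{19} (2012).

\bibitem{HeHu} A. Hermann and E. Humbert, \emph{About the mass of certain second order elliptic operators}, Adv. Math. \textbf{294} (2016).

\bibitem{JuVia} T. Ju and J. Viaclovsky, \emph{Conformally prescribed scalar curvature on orbifolds}, arXiv:2112.05207.

\bibitem{KMS} M. Khuri, F. C. Marques and R. Schoen, \emph{A compactness theorem for the Yamabe problem}, J. Differential Geom. \textbf{81} (2009).

\bibitem{LeB} C. LeBrun, \emph{Counter-examples to the generalized positive action conjecture}, Comm. Math. Phys. \textbf{118} (1988).

\bibitem{LiZhang} Y. Y. Li and L. Zhang, \emph{Compactness of solutions to the Yamabe problem. III}, J. Funct. Anal. \textbf{245} (2007).

\bibitem{LiZhu} Y. Y. Li and M. Zhu, \emph{Yamabe type equations on three-dimensional Riemannian manifolds}, Commun. Contemp. Math. \textbf{1} (1999).

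\bibitem{Loh} J. Lohkamp, \emph{Scalar curvature and hammocks}, Math. Ann. \textbf{313} (1999).

\bibitem{Mar} F. C. Marques, \emph{A priori estimates for the Yamabe problem in the non-locally conformally flat case}, J. Differential Geom. \textbf{71} (2005).

\bibitem{PrWei} B. Premoselli and J. Wei, \emph{Non-compactness and infinite number of conformal initial data sets in high dimensions}, J. Funct. Anal. \textbf{270} (2016).

\bibitem{Rey} O. Rey, \emph{The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. \textbf{89} (1990).

\bibitem{RoVe} F. Robert and J. V\'etois, \emph{Blowing-up solutions for second-order critical elliptic equations: the impact of the scalar curvature}, arXiv:1912.09376.

\bibitem{Sch84} R. Schoen, \emph{Conformal deformation of a Riemannian metric to constant scalar curvature}, J. Differential Geom. \textbf{20} (1984).

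\bibitem{Sch91} R. Schoen, \emph{On the number of constant scalar curvature metrics in a conformal class}, in Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. \textbf{52}, 1991.

\bibitem{Via} J. Viaclovsky, \emph{Monopole metrics and the orbifold Yamabe problem}, Ann. Inst. Fourier \textbf{60} (2010).

\end{thebibliography}

\end{document}
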